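\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[marginratio=1:1,height=650pt]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{A short construction of Fatou's web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evdoridou proved that the escaping set of Fatou's function
$f(z)=z+1+e^{-z}$ is a spider's web, and that it contains a spider's web on
which the iterates escape at a uniform linear rate. We give a short,
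self-contained proof of both results. The loops of the web come directly from
the boundary of the compact set of points whose $n$th iterate lies, for every
$n$, in the $n$th of an explicit sequence of squares. The same squares also
work for Bergweiler's function.
\end{abstract}

\maketitle

\section{Introduction}

We write $f^n$, $n\geq 0$, for the iterates of a transcendental entire
function $f$, and $\N=\{1,2,\dots\}$. The \emph{Fatou set} $F(f)$ is the
largest open set on which these iterates form a normal family. Our subject is
the \emph{escaping set}
\[
I(f)=\{z\in\C: f^n(z)\to\infty\},
\]
whose systematic study goes back to Eremenko \cite{Ere}; see \cite{BR} for a
survey. It contains the \emph{fast escaping set} $A(f)$ of Bergweiler and
Hinkkanen \cite{BH}, which consists of the points $z$ such that
$|f^{n+\ell}(z)|\geq M^n(R)$ for some $\ell$ and all $n$. Here
$M(r)=\max_{|z|=r}|f(z)|$, and $R>0$ is any number with $M(r)>r$ for
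$r\geq R$. Rippon and Stallard \cite{Fast} found that these sets often have the
following shape.

\begin{dfn}
A connected set $E\subset\C$ is a \emph{spider's web} if $\C$ is the union of
an increasing sequence of bounded simply connected domains whose boundaries
all lie in $E$.
\end{dfn}

The function $z+1+e^{-z}$ appears in Fatou's paper \cite{Fatou} of 1926. Its
fast escaping set is not a spider's web. Nevertheless, answering a question of
Rippon and Stallard, Evdoridou \cite{Evd} proved the following.

\begin{theorem}\label{main}
The escaping set of $f(z)=z+1+e^{-z}$ is a spider's web.
\end{theorem}

She deduced this from a statement about uniform escape. For a positive
sequence $(a_n)$ tending to infinity, put
\[
I(f,(a_n))=\{z\in\C: |f^n(z)|\geq a_n \text{ for all } n\in\N\}\subset I(f).
\]

\begin{theorem}\label{uniform}
For $f(z)=z+1+e^{-z}$ and every $m\in\N$, there is a spider's web contained in
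$I(f,((n+m)/2))$.
\end{theorem}

The proof in \cite{Evd} supposes that the complement of $I(f,((n+m)/2))$ has
an unbounded component. It builds by induction a sequence of long curves, each
in the image of the previous one, and obtains a contradiction from a covering
lemma. General criteria, which rest on the existence of unbounded components
of the escaping and fast escaping sets, then turn a bounded complementary
component into a web. Evdoridou and Rempe-Gillen \cite[Theorem~5.1]{ER} later
showed that $A(f)\cup F(f)$ is a spider's web, which gives a second proof of
Theorem~\ref{main}. They bound the complementary components of a similar closed
set for exponential maps, and transfer the result to Fatou's function. Their
method was developed further by Evdoridou and Sixsmith \cite{ES} and by Lipham
\cite{Lip}; see also \cite[Theorem~7.47]{BR}.

In these arguments one starts with a closed set of good points, and the work
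lies in showing that its complementary components are bounded. We go the other
way. We start with a set that is bounded by definition, namely
\begin{equation}\label{K}
K=\{z\in\C: f^n(z)\in Q_n \text{ for all } n\geq 0\},
\end{equation}
where the $Q_n$ are squares, and check that its boundary points escape. No
curves have to be followed under iteration. The check rests on the following
general observation.

\begin{theorem}\label{general}
Let $f$ be entire. For $n\geq0$, let $Q_n$ be a closed square with sides
parallel to the axes and let $D_n\subset Q_n$ be an open disc. Suppose that
$f(D_n)\subset D_{n+1}$ for all $n$. Then there is a simply connected domain
$G$, with $D_0\subset G\subset Q_0$, such that for all $z\in\partial G$ and
$n\geq 0$:
\begin{itemize}
\item[(a)] $f^n(z)\in Q_n$;
\item[(b)] if $f^n(z)\in D_n$, then $f^j(z)\in\partial Q_j$ for some $j<n$.
\end{itemize}
\end{theorem}

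Thus the orbit of a point of $\partial G$ either avoids all the discs or hits a
side of one of the squares. For Fatou's function we choose the squares so that
three sides of $Q_j$ consist of escaping points, while the fourth is mapped
outside $Q_{j+1}$ and is therefore excluded by (a).

Some of the ingredients are borrowed. The use of a right half-plane, of the
lines $\im z\in2\pi\Z$, and of rectangles with three sides in these sets is
taken from \cite[Section~3]{Evd}. The alternative for points on a loop, either
to escape fast or to fall into the Fatou set, is the one in \cite{ER}. The set
$K$ is modelled on the filled Julia set of a polynomial, and we apply the
maximum principle to it in the usual way. What appears to be new is the use of
$K$ to produce the loops.

Theorem~\ref{general} is proved in Section~2. Section~3 contains the estimates
for Fatou's function, and Theorem~\ref{uniform} follows in Section~4.
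Theorem~\ref{main} is then immediate, because $I(f)$ is known to be connected
(see \cite[Section~1]{Evd}). We include a proof of this fact in Section~5, so
that neither theorem depends on any earlier result in complex dynamics.
Section~6 applies the construction to a function of Bergweiler.

\section{A result on loops}

\begin{proof}[Proof of Theorem \ref{general}]
The set $K$ in \eqref{K} is closed, and $D_0\subset K\subset Q_0$. Let $G$ be
the component of $\inte K$ that contains $D_0$. Then
$\partial G\subset K\setminus\inte K$, which gives (a).

Suppose that (b) fails for some $z\in\partial G$ and $n\geq0$. Then $z$ belongs
to the open set
\[
\{w\in\C: f^j(w)\in\inte Q_j \text{ for } 0\leq j<n,\ \text{and } f^n(w)\in D_n\}.
\]
This set lies in $K$, because $f^n(w)\in D_n$ implies that
$f^j(w)\in D_j\subset Q_j$ for all $j\geq n$. So $z\in\inte K$, a
contradiction.

Finally, let $\gamma\subset G$ be a Jordan curve. The maximum principle,
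applied to $\pm\re f^n$ and $\pm\im f^n$, shows that the inside of $\gamma$
lies in $K$, and hence in $G$. So $G$ is simply connected.
\end{proof}

\section{Preliminary lemmas}

In Sections 3--5, $f(z)=z+1+e^{-z}$. The first lemma records the obvious
escaping points.

\begin{lemma}\label{escape}
Let $z=x+iy$ and $n\in\N$.
\begin{itemize}
\item[(1)] If $x>0$, then $\re f^n(z)\geq x+n(1-e^{-x})$. In particular,
$\re f^n(z)\geq x+n/2$ if $x\geq1$.
\item[(2)] If $y\in2\pi\Z$, then $\im f^n(z)=y$ and $\re f^n(z)>n$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), note that $\re f(w)\geq\re w+1-e^{-x}$ whenever $\re w\geq x$. For
(2), note that $f(t+iy)=(t+1+e^{-t})+iy$ and $t+1+e^{-t}\geq\max\{2,t+1\}$ for
all real $t$.
\end{proof}

For $k\in\N$, define
\[
D(k)=\{z:|z|<\pi k\},\qquad Q(k)=\{x+iy: |x|\leq2\pi k,\ |y|\leq2\pi k\}.
\]
Since $2\sqrt2\,\pi<9<3\pi$, we have
\begin{equation}\label{nest}
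D(k)\subset Q(k)\subset\{z:|z|<9k\}\subset D(3k).
\end{equation}

\begin{lemma}\label{squares}
Let $k\in\N$.
\begin{itemize}
\item[(1)] The disc $D(k)$ is mapped by $f$ into $D(25^k)$.
\item[(2)] If $w$ is on the left side of $Q(k)$, then $f(w)\notin Q(25^k)$.
\item[(3)] If $w$ is on any other side of $Q(k)$, then
$|f^n(w)|\geq(k+n)/2$ for $n\in\N$.
\end{itemize}
\end{lemma}

\begin{proof}
We use $e^\pi<25$, $e^{2\pi}>500$ and $20k\leq25^k$. For $w\in D(k)$,
\[
|f(w)|<\pi k+1+25^k<\pi\cdot25^k,
\]
which is (1). For $w$ on the left side of $Q(k)$,
\[
|f(w)|>500^k-9k-1\geq20\cdot25^k-10k>9\cdot25^k,
\]
so (2) follows from \eqref{nest}. By Lemma~\ref{escape}, we have
$|f^n(w)|\geq2\pi k+n/2$ on the right side and $|f^n(w)|\geq\max\{2\pi k,n\}$
on the top and bottom sides. This gives (3).
\end{proof}

\section{Proof of Theorem \ref{uniform}}

Write $X_m=I(f,((n+m)/2))$. Given $m\in\N$, put
\begin{equation}\label{kn}
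k_0=m,\qquad k_{n+1}=25^{k_n},
\end{equation}
so that $k_n\geq m+n$. By Lemma~\ref{squares}(1), Theorem~\ref{general} applies
with $D_n=D(k_n)$ and $Q_n=Q(k_n)$. It gives a simply connected domain $G_m$
with $D(m)\subset G_m\subset Q(m)$. We claim that
\begin{equation}\label{loop}
\partial G_m\subset X_m.
\end{equation}

Let $z\in\partial G_m$ and $n\in\N$. If $f^n(z)\notin D_n$, then
$|f^n(z)|\geq\pi k_n\geq(n+m)/2$. If $f^n(z)\in D_n$, then by (b) there is
$j<n$ such that $w=f^j(z)$ lies on $\partial Q_j$. By (a) we have
$f(w)\in Q_{j+1}$, so $w$ is not on the left side of $Q_j$, by
Lemma~\ref{squares}(2). Hence Lemma~\ref{squares}(3) gives
\[
|f^n(z)|=|f^{n-j}(w)|\geq\frac{k_j+n-j}{2}\geq\frac{n+m}{2}.
\]
This proves \eqref{loop}.

Now consider
\[
E_m=[m,\infty)\cup\partial G_m\cup\partial G_{3m}\cup\partial G_{9m}\cup\cdots.
\]
We have $E_m\subset X_m$, by Lemma~\ref{escape}(1), \eqref{loop} and the fact
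that $X_p\subset X_m$ for $p\geq m$. By \eqref{nest}, the domains
$G_m,G_{3m},G_{9m},\dots$ increase and their union is $\C$. Each
$\partial G_p$ is connected, being the boundary of a bounded simply connected
domain, and it meets $[\pi p,\infty)$, because $D(p)\subset G_p\subset Q(p)$.
So $E_m$ is connected, and is a spider's web. \qed

\section{Proof of Theorem \ref{main}}

Since $I(f)$ contains the spider's web $E_1$, it remains only to show that
$I(f)$ is connected. Let
\[
H=\{z:\re z>0\},\qquad B=\bigcup_{n\geq0}f^{-n}(H).
\]
By Lemma~\ref{escape}(1), $B\subset I(f)$. We show that $E_1\cup B$ is
connected and dense in $\C$. Every set containing it, in particular $I(f)$, is
then connected.

Let $W$ be a component of $f^{-n}(H)$. The harmonic function $\re f^n$ is
positive in $W$ and vanishes on $\partial W$, so $W$ is unbounded. Hence $W$
meets $\partial G_p$ for all large $p$, and so it meets $E_1$. Thus
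$E_1\cup B$ is connected.

Density follows from a standard expansion argument. Suppose that a disc
$\Delta$, with centre $z_0$ and radius $\delta$, misses $B$. Then each
$f^n(\Delta)$ misses $H$ and, by Lemma~\ref{escape}(2), also the lines
$\im z\in2\pi\Z$. So $\im f^n$ maps $\Delta$ into an interval of length $2\pi$,
and the gradient estimate for harmonic functions gives
$|(f^n)'(z_0)|\leq2\pi/\delta$. On the other hand,
$f'(z)=1-e^{-z}=2+z-f(z)$. So, if $x=\re z$ and $f(z)\notin H$, then
\[
|f'(z)|\geq\max\{e^{-x}-1,\ 2+x\}>1.1;
\]
use the first term for $x\leq-3/4$ and the second otherwise. Therefore
$|(f^n)'(z_0)|\geq1.1^n$ for all $n$, a contradiction. \qed

\begin{remark}
The proof also recovers the result of \cite{ER} that $A(f)\cup F(f)$ is a
spider's web. Let $z\in\partial G_m$. If $f^n(z)\notin D_n$ for all $n$, then
$|f^n(z)|\geq\pi k_n\geq M^n(\pi m)$, by Lemma~\ref{squares}(1), and so
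$z\in A(f)$. Otherwise the orbit of $z$ meets the top, bottom or right side of
some $Q_j$, and so $z\in B$. Since $B\subset F(f)$ by Lemma~\ref{escape}(1), we
have $E_1\cup B\subset A(f)\cup F(f)$.
\end{remark}

\section{Bergweiler's web}

The function $g(z)=2z+2-\log2-e^z$ was introduced by Bergweiler \cite{InvD}.
The following is \cite[Theorem~6.1]{Evd}, with the rate $\sqrt2^{\,n}$ replaced
by $(3/2)^n$.

\begin{theorem}
The set $I(g,((3/2)^n))$ contains a spider's web, and $I(g)$ is a spider's
web.
\end{theorem}

\begin{proof}
We use the same squares, with the roles of left and right exchanged. On $D(k)$
we have $|g|<2\pi k+2+25^k<\pi\cdot25^k$, and on the right side of $Q(k)$ we
have $|g|>500^k-18k-2>9\cdot25^k$. So $g$ maps $D(k)$ into $D(25^k)$, and the
right side of $Q(k)$ outside $Q(25^k)$. Also,
\[
\re g(w)\leq\tfrac32\re w\ \text{ if }\re w\leq-4,\qquad
\im g(w)=2\im w\ \text{ if }\im w\in2\pi\Z.
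\]
Hence $|g^n(w)|\geq(3/2)^nk$ on the other three sides of $Q(k)$, and
$(-\infty,-4]\subset I(g,((3/2)^n))$.

Apply Theorem~\ref{general} to $g$ with the sequence \eqref{kn}, noting that
$k_n\geq2^n$, and again call the resulting domain $G_m$. As in Section~4, for
$z\in\partial G_m$ and $n\in\N$, either $|g^n(z)|\geq\pi k_n$, or
$|g^n(z)|\geq(3/2)^{n-j}k_j$ for some $j<n$. In both cases
$|g^n(z)|\geq(3/2)^n$. Therefore
\[
(-\infty,-4]\cup\partial G_3\cup\partial G_9\cup\partial G_{27}\cup\cdots
\]
is a spider's web in $I(g,((3/2)^n))$. The second assertion follows from
\cite[Lemma~4.5]{BEconj}, which states that if the escaping set of a
transcendental entire function contains a spider's web, then it is one.
\end{proof}

\end{document}
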